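\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ques}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hh}{\widehat h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Regulators of degenerating abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We bound from below the regulator of a simple principally polarized abelian variety over a number field, in terms of its Faltings height and of the size of its degenerations. For every one-parameter family of dimension $g$ with a degenerate fibre, we deduce a Northcott property for the regulators of the simple fibres of bounded rank at least $4g$. No hypothesis of Szpiro or Lang--Silverman type is made. On the simple fibres of such a family, the Lang--Silverman inequality holds with exponent $1/3-\varepsilon$ outside a subgroup of bounded rank.

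\medskip
\noindent\textbf{Keywords:} Heights, abelian varieties, regulators, theta functions.\\
\textbf{Mathematics Subject Classification:} 11G50, 11G10, 14G40.

\section{Introduction}

Pazuki \cite{Paz15,Paz16} conjectured that the regulator has a Northcott property on abelian varieties of given dimension, over a given number field, whose rational points are Zariski dense. In bounded rank he deduced this from the Lang--Silverman conjecture. Autissier, Hindry and Pazuki \cite{AHP} proved it unconditionally for elliptic curves of fixed rank $m\ge4$.

Over function fields of characteristic zero, the Lang--Silverman conjecture is now a theorem of Looper and Yap \cite{LY}, made explicit by Gao and Gu \cite{GG}. Both proofs use Deligne's form of the Arakelov inequality, whose arithmetic analogue is a generalized Szpiro conjecture. Over number fields and in dimension $g\ge2$, the known height bounds decay with the Faltings height \cite{GR}, or need a large archimedean period \cite{Dav93,Mas}, or depend on a Szpiro quotient \cite{GG}. None of them forces the regulator to grow along a pencil of Jacobians. Our main result does, in every dimension.

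Let $B$ be a smooth projective geometrically connected curve over a number field $k$, and $h_B$ a height attached to an ample divisor. Let $(A_t)_{t\in U}$ be a principally polarized abelian scheme of relative dimension $g$ over a dense open set $U\subset B$. We call it a \emph{degenerating family} if its generic fibre fails to have potentially good reduction at some point of $B$.

\begin{theorem}\label{main}
Fix a degenerating family and an integer $d\ge1$. There is $c>0$ with the following property. Let $[K:k]\le d$ and $t\in U(K)$. Assume that $A_t$ is simple over $K$ and that the rank $m$ of $A_t(K)$ satisfies $1\le m\le c\,h_B(t)$. Then, with $x=h_B(t)/m$,
$$\frac{\Reg(A_t/K)}{(\Card A_t(K)_{tors})^2}\ \ge\ c^m\,x^{\frac{m-4g}{3}}\,(\log x)^{\frac{2m+4g}{3}}.$$
\end{theorem}

\begin{corollary}\label{north}
Fix a degenerating family and an integer $d\geq1$. There is $c'>0$ such that, for each $R$, only finitely many $t\in U(\overline k)$ are rational over a field $K$ with $[K:k]\le d$ over which $A_t$ is simple, has rank $m$ with $4g\le m\le c'h_B(t)$, and has regulator at most $R$. In particular this finiteness holds in each fixed rank $m\ge4g$.

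If the monodromy of the family is Zariski dense in $\mathrm{Sp}_{2g}$, the condition of simplicity can be dropped.
\end{corollary}

For $g=1$ one recovers the exponent $(m-4)/3$ of \cite{AHP}, with a larger power of the logarithm. In every dimension there are pencils whose generic rank exceeds $4g$, and there are families for which no upper bound on the rank is needed: see Examples \ref{ex1} and \ref{ex2}.

Theorem \ref{main} comes from an estimate which involves no family. In Definition \ref{defb} we attach to $A/K$ a \emph{degeneration height} $\bb(A/K)$. It is a variant of the boundary height of \cite{GG} which also counts the places of bad but potentially good reduction. We write $h_F$ for the stable Faltings height.

\begin{theorem}\label{general}
Given $g$ and $d$, there are $c,b_0>0$ with the following property. Let $A$ be a principally polarized abelian variety of dimension $g$ over a number field $K$ of degree $d$, simple over $K$ and of rank $m\ge1$. Let $b_0\le b\le\bb(A/K)$ and $h=\max\{b,h_F(A)\}$. Then
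$$\frac{\Reg(A/K)}{(\Card A(K)_{tors})^2}\ \ge\ \Big(\frac cm\Big)^m\,\frac{\big(b\,(\log b)^2\big)^{\frac{m+2g}{3}}}{h^{2g}}.$$
\end{theorem}

Let $\mathcal N(A/K)$ be the product of the norms of the primes of bad reduction. The generalized Szpiro conjecture predicts that $h_F(A)\ll1+\log\mathcal N(A/K)$. In large rank, any fixed power of the right-hand side is enough for the Northcott property.

\begin{corollary}\label{szpiro}
Fix $K$, $g$, real numbers $C,\kappa\ge1$ and an integer $m\ge2g(3\kappa-1)$. Up to $K$-isomorphism, only finitely many $K$-simple principally polarized abelian varieties of dimension $g$ and rank $m$ have bounded regulator and satisfy $h_F(A)\le C(1+\log\mathcal N(A/K))^{\kappa}$.
\end{corollary}

These results do not settle Pazuki's conjecture or the Lang--Silverman conjecture. Ranks below $4g$, and abelian varieties whose height is much larger than their degeneration height, are not covered.

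We follow the plan of \cite{AHP}: count the points of small height, balance a count that is good when there are few bad places against one that is good when there are many, and apply van der Corput's theorem. For elliptic curves the two counts are due to David \cite{Dav97} and Petsche \cite{Pet}, after Hindry and Silverman \cite{HS}. In higher dimension, Gao and Gu obtained a bound of the second kind for semistable varieties, by perturbing adelic metrics.

Here both counts come from a single inequality for a determinant of theta functions. Determinants of this type also occur in \cite{LY}. The step which makes the inequality quantitative is Lemma \ref{local}: the theta group turns the decay of one theta function into a basis of sections of which a third are exponentially small at all the chosen points. This works in the same way at all places and for all toric ranks. The idea of using the places of bad but potentially good reduction appears, over function fields, in \cite{GG}. Our treatment of these places needs no tameness assumption.

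Section \ref{defs} contains the definitions. Section \ref{dets} proves the determinant inequality. In Section \ref{regs} we count small points and prove Theorem \ref{general}. Section \ref{fams} treats families, and Section \ref{questions} lists some open questions.

\section{Definitions}\label{defs}

\subsection{Heights and regulators}
For a place $v$ of a number field $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $\epsilon_v=[F_v:\Q_v]/[F:\Q]$. If $v$ is finite, with uniformizer $\pi_v$ and residue field of cardinality $q_v$, put $\ell_v=-\log|\pi_v|_v$. Thus $\epsilon_v\ell_v=(\log q_v)/[F:\Q]$. If $v$ is archimedean, put $\ell_v=1$. For $y\in\R/\Z$, we write $\|y\|$ for the distance from $y$ to $0$.

Until the end of Section \ref{regs}, $A$ is a principally polarized abelian variety of dimension $g$ over a number field $K$ of degree $d$. Constants depend only on $g$ and $d$. We put $F=K(A[12])$ and $D=[F:\Q]\le12^{4g^2}d$. Over $F$, the variety $A$ is semistable and the polarization is given by a symmetric line bundle $L$. We rigidify $L$ at the origin and fix a non-zero section $\theta$.

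The powers of $L$ carry their canonical metrics $\|\cdot\|_v$. For a section $s$, let $|s|_v$ be the supremum of $\|s(x)\|_v$ on $A(\overline F_v)$. The N\'eron--Tate height satisfies
\begin{equation}\label{height}
\hh(P)=-\sum_v\epsilon_v\log\|z\|_v
\end{equation}
for every non-zero $z$ in the fibre $L_P$. The sum is taken over the places of any field of definition.

Let $\Reg_L(A/K)$ be the Gram determinant of a basis of $A(K)/A(K)_{tors}$, for the scalar product with $\langle P,P\rangle=\hh(P)$. In rank $m$ the regulator is $\Reg(A/K)=2^m\Reg_L(A/K)$.

\subsection{Degenerations}
Call a place $v$ of $F$ \emph{degenerate} if it is archimedean or if $A$ has bad reduction at $v$. Such a place carries a Euclidean lattice $\Lambda_v$, with dual lattice $\Lambda_v^\#\subset\Lambda_v\otimes\R$, and a homomorphism
$$\trop\colon A(\overline F_v)\longrightarrow(\Lambda_v\otimes\R)/\Lambda_v$$
which maps $A[n]$ onto $\frac1n\Lambda_v/\Lambda_v$ for all $n$.

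If $v$ is finite, $\Lambda_v$ is the period lattice of the Raynaud uniformization. Its rank is the toric rank, and its scalar product is the integer-valued monodromy pairing. Thus $\Lambda_v\subset\Lambda_v^\#$. The map $\trop$ sends $A(F_v)$ into the component group $\Lambda_v^\#/\Lambda_v$. The Fourier expansion of $\theta$ gives a point $y_v\in\Lambda_v\otimes\R$ such that
\begin{equation}\label{decay}
\|\theta(x)\|_v\le|\theta|_v\exp\Big(-\frac{\ell_v}{2}\dist(\trop x+y_v,\Lambda_v)^2\Big)
\end{equation}
for all $x\in A(\overline F_v)$. See \cite{FRSS,dJS} for these facts.

If $v$ is archimedean, write $A(\mathbb C)=\mathbb C^g/(\Z^g+\tau\Z^g)$ with $\tau$ in Siegel's fundamental domain, and put $Y=\mathrm{Im}\,\tau$. Then $\Lambda_v$ is $\Z^g$ with Gram matrix $Y$, and $\trop z=Y^{-1}\mathrm{Im}\,z$. Up to a translation and a constant factor,
$$\|\theta(z)\|_v=e^{-\pi|y|^2}|\vartheta(z,\tau)|\le\sum_{a\in\Lambda_v}e^{-\pi|a+y|^2},\qquad y=\trop z,$$
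where $\vartheta$ is Riemann's theta function. With this normalization $|\theta|_v\ge1$, because $\vartheta$ has mean $1$ on $\R^g/\Z^g$. The non-zero vectors of $\Lambda_v$ satisfy $|a|^2\ge\sqrt3/2$, so $\sum_ae^{-\pi|a+y|^2/2}\le e^{c_0}$ for some $c_0=c_0(g)\ge0$. Hence \eqref{decay} holds at $v$ with an extra factor $e^{c_0}$. The $L^2$ norm of $\theta$ for the Haar probability measure is $(2^g\det Y)^{-1/4}$. So, for any normalization,
\begin{equation}\label{supL2}
|\theta|_v\le e^{c_0}(2^g\det Y)^{1/4}\,\|\theta\|_{v,L^2}.
\end{equation}

Let $v$ be degenerate and $\xi\in\Lambda_v^\#$ be non-zero. We obtain a character
$$\chi_\xi\colon A(\overline F_v)\to\R/\Z,\qquad\chi_\xi(x)=\langle\xi,\trop x\rangle.$$
By \eqref{decay} and the Cauchy--Schwarz inequality, there is $\beta\in\R/\Z$ such that
\begin{equation}\label{gamma}
\|\chi_\xi(x)-\beta\|\ge\tfrac18\quad\Longrightarrow\quad\|\theta(x)\|_v\le e^{-\gamma_v(\xi)}|\theta|_v.
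\end{equation}
Here $\gamma_v(\xi)=\ell_v/(128|\xi|^2)$ if $v$ is finite, and $\gamma_v(\xi)=\max\{0,1/(128|\xi|^2)-c_0\}$ if $v$ is archimedean.

\begin{definition}\label{defb}
For a degenerate place $v$, put
$$\delta_v=\max_{\xi\in\Lambda_v^\#-\{0\}}|\xi|^{-2},\qquad w_v=\epsilon_v\ell_v\delta_v.$$
Let $\mathcal N_0$ be the product of the norms of the primes of $K$ at which $A$ has bad but potentially good reduction. The degeneration height is
$$\bb(A/K)=\sum_{v\ \mathrm{degenerate}}w_v+\frac1d\log\mathcal N_0.$$
\end{definition}

For a Tate curve, $\delta_v$ is the valuation of the minimal discriminant. At a finite degenerate place, Minkowski's theorem applied to $\Lambda_v$ and to its dual shows that a shortest non-zero vector $a$ of $\Lambda_v$ satisfies
\begin{equation}\label{mink}
1\le|a|^2\le g^2\delta_v.
\end{equation}
In particular
\begin{equation}\label{cond}
\bb(A/K)\ge\frac{\log\mathcal N(A/K)}{g^2D}.
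\end{equation}

\begin{lemma}\label{key}
One has $\sum_v\epsilon_v\log|\theta|_v\ll\max\{1,h_F(A)\}$.
\end{lemma}

\begin{proof}
We use the key formula of Moret-Bailly and Bost, in the form given by \cite[Theorems A and B]{dJS}:
$$\sum_{v\nmid\infty}\epsilon_v\log|\theta|_v+\sum_{v\mid\infty}\epsilon_v\log\|\theta\|_{v,L^2}=\tfrac12h_F(A)+c(g).$$
The constant $c(g)$ depends on the normalization of $h_F$. By the matrix lemma \cite{Aut}, the average of $\mathrm{Tr}\,Y$ over the archimedean places is $\ll\max\{1,h_F(A)\}$. Since $\log\det Y\le\mathrm{Tr}\,Y$, we conclude by \eqref{supL2}.
\end{proof}

\section{A determinant inequality}\label{dets}

Let $n\ge8g$ be a square. Put $N=n^g=\dim H^0(A,L^n)$. Let $N_v=N$ if $v$ is archimedean and $N_v=|N|_v^{-1}$ otherwise, so that $\sum_v\epsilon_v\log N_v=2\log N$.

Given sections $s_1,\dots,s_N$ of $L^n$ and points $P_1,\dots,P_N$, we regard
$$\Delta=\det\big(s_i(P_j)\big)$$
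as an element of $\bigotimes_jL^n_{P_j}$. At every place, Hadamard's inequality or the ultrametric inequality gives
\begin{equation}\label{trivial}
\|\Delta\|_v\le N_v^{2N}\prod_i|s_i|_v.
\end{equation}
We first show how to make $\Delta$ non-zero, and then improve \eqref{trivial} at the bad places.

\subsection{A zero estimate}
The following is a simple case of the zero estimates on algebraic groups \cite{Phi}. We include the proof because $A$ need not be geometrically simple. Write $\Sigma(i)$ for the set of sums of $i$ elements of $\Sigma$.\begin{lemma}\label{zero}
Assume that $A$ is simple over $K$. Let $\Sigma\subset A(K)$ be a finite set containing $0$, with $\Card\Sigma>g!\,N$. Then no non-zero section of $L^n$ over $\overline K$ vanishes on $\Sigma(g)$.
\end{lemma}

\begin{proof}
Suppose that such a section exists, and let $X_0$ be the intersection of the conjugates over $K$ of its divisor. The closed sets $X_i=\{x\mid x+\Sigma(i)\subset X_0\}$ are defined over $K$, and $X_0\supset\dots\supset X_g\ni0$. As $\dim X_0<g$, we have $\dim X_i=\dim X_{i+1}$ for some $i<g$.

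Let $V_1,\dots,V_r$ be the geometric components of $X_{i+1}$ of maximal dimension. The set
$$Z=\{x\mid x+V_j\subset X_i\text{ for all }j\}$$
contains $\Sigma$. For $x\in Z$, each $x+V_j$ is a component of $X_i$. So $Z$ lies in finitely many cosets of the intersection of the stabilizers of the $V_j$. That group is defined over $K$ and has dimension less than $g$, so it is finite. Hence $Z$ is finite.

Now $Z$ is an intersection of effective divisors numerically equivalent to $L^n$. When we cut $A$ by these divisors one at a time, the sum of $n^{\dim V}\deg_LV$ over the components $V$ never increases. Therefore $\Card Z\le n^g\deg_LA=g!\,N$, a contradiction.
\end{proof}

\subsection{Degenerate places}
We use Mumford's theta group of $L^n$ \cite[\S1]{Mum}. It is a central extension of $A[n]$, with a non-degenerate commutator pairing, and it acts irreducibly on $H^0(A,L^n)$.

For $a\in A[n]$, let $U_a$ be a lift of finite order. Such a lift is an isometry at every place, that is,
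\begin{equation}\label{isom}
\|(U_as)(x)\|_v=\|s(x+a)\|_v.
\end{equation}
Indeed, cubical metrics on a line bundle are unique up to a constant, so the two sides differ by a constant factor. This factor is $1$ because $U_a$ has finite order.

\begin{lemma}\label{local}
Let $v$ be degenerate and $\xi\in\Lambda_v^\#-n\Lambda_v^\#$. Assume that $\|\chi_\xi(P_j)\|\le1/8$ for all $j$. Then, for all sections $s_1,\dots,s_N$ of $L^n$ over $\overline F_v$,
$$\|\Delta\|_v\le N_v^{2N}\,e^{-nN\gamma_v(\xi)/3}\prod_i|s_i|_v.$$
\end{lemma}

\begin{proof}
Write $\chi=\chi_\xi$ and $\gamma=\gamma_v(\xi)$. The restriction of $\chi$ to $A[n]$ is given by the commutator pairing with some point $a_0$. Choose a maximal isotropic subgroup $M\subset A[n]$ containing $a_0$. Then $\Card M=N$ and $\chi(M)=0$.

Lift $M$ isomorphically to the theta group, and use this lift to define $U_a$ for $a\in M$. The space $H^0(A,L^n)$ is then the direct sum of $N$ lines, one for each character $\psi$ of $M$. These lines are permuted simply transitively by $A[n]/M$. The projector on the line of $\psi$ is
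$$p_\psi=\frac1N\sum_{a\in M}\psi(a)^{-1}U_a.$$
By \eqref{isom}, its norm is at most $1$ if $v$ is archimedean, and at most $N_v$ otherwise.

We have $\theta^n=\sum_\psi p_\psi(\theta^n)$. Let $f$ be a term of largest norm in this sum. Then $|f|_v\ge|\theta|_v^n/N$ in the archimedean case, and $|f|_v\ge|\theta|_v^n$ otherwise. Translation by $M$ preserves $\chi$, so \eqref{gamma} gives, in both cases,
\begin{equation}\label{fsmall}
\|\chi(x)-\beta\|\ge\tfrac18\quad\Longrightarrow\quad\|f(x)\|_v\le N_v\,e^{-n\gamma}|f|_v.
\end{equation}

Let $a_1,\dots,a_N$ represent $A[n]/M$. The sections $f_i=U_{a_i}f$ form a basis of eigenvectors, all of norm $|f|_v$. The values $\chi(a_i)$ are evenly distributed in the cyclic group $\chi(A[n])$. The order $r$ of this group is at least $2$, because $\xi\notin n\Lambda_v^\#$. A closed half-circle contains at least $\lfloor r/2\rfloor\ge r/3$ of its elements. Hence $\|\chi(a_i)-\beta\|\ge1/4$ for at least $N/3$ indices $i$. For these indices and all $j$, \eqref{isom} and \eqref{fsmall} give
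$$\|f_i(P_j)\|_v\le N_v\,e^{-n\gamma}|f|_v.$$
For the other indices we use $\|f_i(P_j)\|_v\le N_v|f|_v$.

Finally write $s_i=\sum_l\alpha_{il}f_l$, so that $\Delta=\det(\alpha_{il})\det(f_l(P_j))$. If $v$ is finite, then $|\alpha_{il}|_v\le N_v|s_i|_v/|f|_v$, and the ultrametric inequality gives the result. If $v$ is archimedean, then $|\alpha_{il}|_v\le|s_i|_v/|f|_v$. Hadamard's inequality costs a factor $N^{N/2}$ in each of the two determinants, and gives the same bound.
\end{proof}

\subsection{Places of potentially good reduction}

\begin{lemma}\label{additive}
Let $v$ lie above a prime of $K$ at which $A$ has bad but potentially good reduction. If $P_1,\dots,P_N\in A(K)$, then, for all sections $s_1,\dots,s_N$ of $L^n$ over $\overline F_v$,
$$\|\Delta\|_v\le e^{-nN\ell_v/(32g)}\prod_i|s_i|_v.$$
\end{lemma}

\begin{proof}
Over the ring of integers of the maximal unramified extension of $F_v$, the pair $(A,L)$ extends to an abelian scheme $\mathcal A$ with a rigidified line bundle $\mathcal L$. This model defines the canonical metric. Let $(A_0,L_0)$ be its special fibre.

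By \cite[\S2]{ST}, inertia acts non-trivially on $A_0$, by automorphisms which preserve the polarization and fix the reductions of the points of $A(K)$. Let $\sigma\ne1$ be one of them. A theta divisor of $A_0$ has trivial stabilizer, so one of its translates contains $0$ without containing $(\sigma-1)A_0$. Its pull-back by $\sigma-1$ is an effective divisor $E\subset A_0$ which contains the reductions of the $P_j$. In additive notation, the parallelogram law gives the numerical equivalence
$$4L_0-E\equiv(\sigma+1)^*L_0.$$
So $4L_0-E$ is nef.

Put $T=\lfloor n/(8g)\rfloor\ge n/(16g)$. For $0\le j\le T$ the bundle $L_0^n(-jE)$ is ample, hence has no higher cohomology, and
$$h^0(L_0^n(-jE))\ge(n-4T)^g\ge N/2.$$
Let $I$ be the ideal of $E$ in $\mathcal A$. Locally it is generated by a regular sequence consisting of $\pi_v$ and a lift of an equation of $E$. So $I^i/I^{i+1}$ has a filtration with quotients $\mathcal O_E(-jE)$ for $0\le j\le i$. For $i<T$, the length of $H^0(\mathcal L^n\otimes I^i/I^{i+1})$ is therefore at most
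$$\sum_{j=0}^i\Big(h^0(L_0^n(-jE))-h^0(L_0^n(-(j+1)E))\Big)\le N/2.$$
Hence $H^0(\mathcal A,I^T\mathcal L^n)$ has colength at most $TN/2$ in $H^0(\mathcal A,\mathcal L^n)$.

A section of $I^T\mathcal L^n$ has valuation at least $T$ at every $P_j$. For a basis of $H^0(\mathcal A,\mathcal L^n)$, the determinant thus has valuation at least $TN-TN/2\ge nN/(32g)$. Such a basis is orthonormal for $|\cdot|_v$, because $A_0$ is reduced. Expressing the $s_i$ in this basis proves the lemma.
\end{proof}

\subsection{The global inequality}

\begin{proposition}\label{global}
Assume that $A$ is simple over $K$. Let $S$ be a set of degenerate places, possibly empty, and choose $\xi_v\in\Lambda_v^\#-n\Lambda_v^\#$ for each $v\in S$. Put
$$\Gamma=\frac1{384}\sum_{v\in S}\frac{\epsilon_v\ell_v}{|\xi_v|^2}+\frac{\log\mathcal N_0}{32gD}.$$
Let $\Sigma\subset A(K)$ be a finite set containing $0$, with $\Card\Sigma>g!\,n^g$. Assume that $\|\chi_{\xi_v}(P)\|\le1/(8g)$ for all $P\in\Sigma$ and $v\in S$. Then
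$$g^2\max_{P\in\Sigma}\hh(P)\ \ge\ \Gamma-C_0\Big(1+\frac{\max\{1,h_F(A)\}}n\Big),$$
where $C_0\geq 1$ depends only on $g$ and $d$.
\end{proposition}

\begin{proof}
The bundle $[\sqrt n]^*L$ is isometric to $L^n$. By irreducibility, the sections $U_a([\sqrt n]^*\theta)$ span $H^0(A,L^n)$ over $\overline K$. Choose a basis $s_1,\dots,s_N$ among them, defined over a finite extension $F'$ of $F$. By \eqref{isom}, each $s_i$ has norm $|\theta|_v$ at every place of $F'$ above $v$.

By Lemma \ref{zero}, there are $P_1,\dots,P_N\in\Sigma(g)$ with $\Delta\ne0$. They satisfy $\|\chi_{\xi_v}(P_j)\|\le1/8$ for $v\in S$. By \eqref{height},
$$-\sum_{v'}\epsilon_{v'}\log\|\Delta\|_{v'}=n\sum_j\hh(P_j)\le nNg^2\max_{P\in\Sigma}\hh(P),$$
where $v'$ runs over the places of $F'$.

The $P_j$ are rational over $K$, so the local lemmas apply for every $F$-embedding of $F'$ into $\overline F_v$. We use Lemma \ref{local} above $S$, Lemma \ref{additive} above the primes counted by $\mathcal N_0$, and \eqref{trivial} elsewhere. The left-hand side is then at least
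$$nN(\Gamma-c_0)-4N\log N-N\sum_v\epsilon_v\log|\theta|_v.$$
Divide by $nN$, note that $\log N\le gn$, and apply Lemma \ref{key}.
\end{proof}

\section{Regulators of abelian varieties over number fields}\label{regs}

\subsection{Counting small points}
There are two natural choices of $\xi_v$ in Proposition \ref{global}. A shortest vector of $\Lambda_v^\#$ gains a multiple of $\delta_v\log q_v$, but requires the box principle at $v$. A shortest vector of $\Lambda_v$ gains at least a multiple of $(\log q_v)/\delta_v$, and its character vanishes on all of $A(K)$. It can therefore be used at any number of finite places. We now balance the two.

\begin{theorem}\label{count}
Given $g$ and $d$, there are $c,C,u_0>0$ with the following property. Assume that $A$ is simple over $K$. Let $b\le\bb(A/K)$ and $h=\max\{b,h_F(A)\}$. Let $s\ge1$ be an integer such that $u=b/s\ge u_0$, and put
$$W=\big(u(\log u)^2\big)^{1/3},\qquad G=sW.$$
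Then
$$\Card\{P\in A(K)\mid\hh(P)\le cG\}\le C^s(h/G)^g.$$
\end{theorem}

\begin{proof}
We take $u_0$ large enough to have, for all $u\ge u_0$,
\begin{equation}\label{u0}
\log u\ge2,\qquad2D\sqrt u\,W\le u/8,\qquad u/W>g^2DW.
\end{equation}
In particular $G\le b/8$. Let $n\ge\max\{8g,h/G\}$ be a square, to be fixed later. We claim that $S$ and the $\xi_v$ can be chosen so that $\Gamma\ge4c_1G$, for some $c_1=c_1(g,d)\in(0,1]$, and so that at most $s$ of the characters $\chi_{\xi_v}$ are non-zero on $A(K)$.

Let $S_0$ consist of $s$ degenerate places of largest weight $w_v$, or of all degenerate places if there are fewer than $s$.

\smallskip
\emph{First case:} $\frac1d\log\mathcal N_0\ge b/2$. Take $S$ empty. Then $\Gamma\ge b/(64gD)\ge G/(8gD)$.

\smallskip
\emph{Second case:} $\sum_{v\in S_0}w_v\ge G$. Take $S=S_0$, and let $\xi_v$ be a shortest non-zero vector of $\Lambda_v^\#$. It does not lie in $n\Lambda_v^\#$, and $\Gamma\ge G/384$.

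\smallskip
\emph{Third case:} neither of the above holds. Then $\sum_vw_v\ge b/2$, and every degenerate place outside $S_0$ has $w_v<W$. There are at most $2D\sqrt u$ places which are archimedean or have $q_v\le\sqrt u$. Let $S$ be the set of finite degenerate places outside $S_0$ with $q_v>\sqrt u$. By \eqref{u0},
$$\sum_{v\in S}w_v\ge\frac b2-G-2D\sqrt u\,W\ge\frac b4.$$

For $v\in S$, let $\xi_v$ be a shortest non-zero vector of $\Lambda_v$. Then $\chi_{\xi_v}$ vanishes on $A(K)$, because $\trop A(F_v)\subset\Lambda_v^\#/\Lambda_v$. We have $\delta_v=Dw_v/\log q_v\le DW$. By \eqref{mink} and \eqref{u0},
$$0<|\xi_v|^2\le g^2DW<u/W\le h/G\le n.$$
If $\xi_v$ were in $n\Lambda_v^\#$, the integer $\langle\xi_v,\xi_v\rangle$ would be divisible by $n$. So $\xi_v\notin n\Lambda_v^\#$. Finally,
$$384\,\Gamma\ge\sum_{v\in S}\frac{\log q_v}{g^2D\delta_v}=\sum_{v\in S}\frac{(\log q_v)^2}{g^2D^2w_v}\ge\frac{(\log u)^2}{4g^2D^2W^2}\sum_{v\in S}w_v\ge\frac G{16g^2D^2}.$$
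This proves the claim.

\smallskip
Now let $n$ be the least square which is at least $\max\{8g,C_0h/(c_1G)\}$. Since $h\ge G$, we have $n\ll h/G$. Enlarge $u_0$ so that $c_1W\ge C_0$. The lower bound in Proposition \ref{global} is then at least $2c_1G$.

Put $c=c_1/(4g^2)$, and suppose that more than $(8g)^sg!\,n^g$ points of $A(K)$ have height at most $cG$. Cut $\R/\Z$ into $8g$ equal arcs. By the box principle, more than $g!\,n^g$ of these points are sent into a single arc by each $\chi_{\xi_v}$. Subtract one of them from all of them. We obtain a set $\Sigma$ to which Proposition \ref{global} applies, and
$$g^2\max_{P\in\Sigma}\hh(P)\le4g^2cG=c_1G.$$
This is a contradiction, and the theorem follows.
\end{proof}

\subsection{Lower bounds for the regulator}
We use van der Corput's theorem in the form of \cite[Lemma 3.4 and Remark 3.5]{AHP}. If $A(K)$ has rank $m\ge1$ and contains at most $X$ points of height at most $H$, then
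\begin{equation}\label{vdc}
\frac{\Reg_L(A/K)}{(\Card A(K)_{tors})^2}\ge\frac{H^m}{m^mX^2}.
\end{equation}
With the hypotheses and notation of Theorem \ref{count}, this gives
\begin{equation}\label{master}
\frac{\Reg(A/K)}{(\Card A(K)_{tors})^2}\ge\Big(\frac{cs}m\Big)^mC^{-2s}\,W^{m+2g}\Big(\frac sh\Big)^{2g}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Take $s=1$ and $b_0=u_0$ in \eqref{master}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{szpiro}]
By \eqref{cond}, we may take $b=(\log\mathcal N(A/K))/(g^2D)$ in Theorem \ref{general} as soon as this number is at least $b_0$. Then $h\ll b^\kappa$. Since $(m+2g)/3\ge2g\kappa$, the regulator is $\gg(\log b)^{(2m+4g)/3}$. A bound on the regulator therefore bounds $\mathcal N(A/K)$. The conclusion follows from Faltings's finiteness theorem for principally polarized abelian varieties with good reduction outside a given finite set \cite{Fal}.
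\end{proof}

\section{Regulators in one-parameter families}\label{fams}

In this section we fix a degenerating family. Constants may depend on it, and on the bound $d$ for the degree.

\subsection{Degeneration and finiteness}

\begin{lemma}\label{compare}
There are $c_2,C_2>0$ such that, for every finite extension $K/k$ and every $t\in U(K)$,
$$h_F(A_t)\le C_2\max\{1,h_B(t)\}\qquad\text{and}\qquad\bb(A_t/K)\ge c_2h_B(t)-C_2.$$
\end{lemma}

\begin{proof}
The first inequality is Faltings's comparison of $h_F$ with a height on the moduli space \cite[\S3]{Fal}. For the second we bound $\sum_vw_v$ from below. This sum does not change when $F$ is enlarged, because the monodromy pairing is multiplied by the ramification index. So we may replace $k$ by a finite extension and $B$ by a finite cover.

Fix a smooth toroidal compactification $\overline{\mathcal A}_g$ over $\Z$, with boundary divisor $\partial$ \cite[Theorem IV.5.7]{FC}. This stack is proper. After passing to a cover, $B$ has a projective model over the ring of integers of $k$ on which the moduli map extends to a morphism $f$ to $\overline{\mathcal A}_g$. The generic fibre $E$ of $f^*\partial$ is an effective divisor on $B$. It is non-zero because the family is degenerating. Hence a height $h_E$ attached to $E$ satisfies $h_E\ge c_3h_B-C_3$, with $c_3>0$. We compute $h_E(t)$ on the model, and compare its local terms with $\delta_v$.

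Let $v$ be finite. The local term is $\ell_vi_v$, where $i_v$ is the intersection number of $t$ with $f^*\partial$ at $v$. It vanishes unless $v$ is degenerate. In that case, view the monodromy pairing as a positive semi-definite form $Q$ on $\Z^g$. In the boundary charts of $\overline{\mathcal A}_g$ we have
$$Q=\sum_ja_jQ_j,\qquad i_v=\sum_ja_j.$$
Here the $Q_j$ are the generators of a cone of the chosen decomposition, and the $a_j\ge0$ are the valuations of the local equations of the branches of $\partial$.

There are finitely many cones modulo $\mathrm{GL}_g(\Z)$, each with at most $g(g+1)/2$ generators. So there is $c_4>0$ such that each $Q_j$ satisfies $Q_j\ge c_4\xi^2$ for some non-zero integral linear form $\xi$. By definition, $\delta_v$ is the largest $\delta$ such that $Q\ge\delta\xi^2$ for some such $\xi$. Therefore $\delta_v\ge c_4\max_ja_j\gg i_v$.

Let $v$ be archimedean, and let $\rho_v^2$ be the minimum of the Riemann form on the non-zero periods. A period outside $\Z^g$ has squared norm at least $\sqrt3/2$, and the minimum on $\Z^g-\{0\}$ is $1/\delta_v$. Hence $\delta_v\ge\rho_v^{-2}-2$. Let $z$ be a local parameter at a point of the support of $E$. The monodromy around this point is unipotent and non-trivial. A vanishing cycle then has squared norm $O(1/\log|z|^{-1})$ \cite[Theorem 6.6]{Sch}. So the local term of $h_E(t)$ at $v$ is $\ll\delta_v+1$.

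Summing over all places gives $h_E(t)\ll1+\sum_vw_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c$ is small, then $h_B(t)$ and $x=h_B(t)/m$ are both at least $1/c$, hence as large as we wish. By Lemma \ref{compare} we may take $b=c_2h_B(t)/2$, and then $h\ll h_B(t)$. Apply \eqref{master} with $s=m$. We have $u=c_2x/2\ge u_0$, and
$$W\gg\big(x(\log x)^2\big)^{1/3},\qquad s/h\gg1/x.$$
The right-hand side of \eqref{master} is therefore at least
$$c_5^m\,x^{\frac{m+2g}3-2g}(\log x)^{\frac{2m+4g}3}$$
for some $c_5>0$. It remains to take $c\le c_5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{north}]
Choose $c'\le c$ so small that $c\,(\log(1/c'))^{2/3}\ge2$. If $4g\le m\le c'h_B(t)$, Theorem \ref{main} gives
$$\Reg(A_t/K)\ge2^m(\log x)^{4g/3}.$$
A bound on the regulator thus bounds $m$ and $x$, hence $h_B(t)=mx$. Northcott's theorem gives the finiteness. If $m$ is fixed, the points with $c'h_B(t)<m$ are finite in number for the same reason.

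Suppose now that the monodromy is Zariski dense in $\mathrm{Sp}_{2g}$. By \cite[Theorem 4]{EHK}, there is a prime $\ell$ with the following property: outside a finite set of $t$, the image of $\mathrm{Gal}(\overline k/K)$ acting on $A_t[\ell]$ contains $\mathrm{Sp}_{2g}(\mathbb F_\ell)$ whenever $t\in U(K)$ and $[K:k]\le d$. The module $A_t[\ell]$ is then irreducible, so $A_t$ is simple over $K$.
\end{proof}

\begin{corollary}\label{LS}
Let $\varepsilon>0$. Let $[K:k]\le d$ and $t\in U(K)$, with $A_t$ simple over $K$ and $h_B(t)$ large enough in terms of $\varepsilon$, $d$ and the family. Then the points $P\in A_t(K)$ with $\hh(P)\le h_B(t)^{1/3-\varepsilon}$ generate a subgroup of rank at most $4g/(3\varepsilon)$.
\end{corollary}

\begin{proof}
Suppose that $m=\lfloor4g/(3\varepsilon)\rfloor+1$ of these points are independent. Their Gram determinant is at most $h_B(t)^{m(1/3-\varepsilon)}$, by Hadamard's inequality. Now apply van der Corput's theorem to the lattice they span, using Theorem \ref{count} with $s=1$ and $b=c_2h_B(t)/2$. It shows that the same determinant is $\gg h_B(t)^{(m-4g)/3}$. Since $m\varepsilon>4g/3$, this bounds $h_B(t)$.
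\end{proof}

\begin{rem}
Question 7.3 of \cite{AHP} asks for a lower bound for the regulator by the power $c_0m$ of an archimedean sum which is $\ll\max\{1,h_F(A)\}$. Theorem \ref{main} gives such a bound on the simple fibres of a degenerating family, in each fixed rank $m\ge4g+1$, with exponent $m/(12g+3)$.
\end{rem}

\subsection{Two examples}

\begin{example}\label{ex1}
Take a general pencil of curves of bidegree $(2,g+1)$ on $\mathbb P^1\times\mathbb P^1$, over a number field $k$ over which its $4g+4$ base points are rational. Its smooth members have genus $g$, and its singular members are irreducible with one node. The Jacobians form a degenerating family. Its monodromy is Zariski dense, by \cite[Th\'eor\`eme 5.10]{Del}.

The generic rank is $4g+4$, by the Shioda--Tate formula. By Silverman's specialization theorem \cite{Sil}, all but finitely many fibres of bounded degree have rank at least $4g+4$. So the condition $m\ge4g$ holds for all of them. In rank $4g+4$ the regulator is $\gg h_B(t)^{4/3}$. The specialization theorem alone gives no lower bound tending to infinity, because it does not control the index of the generic Mordell--Weil group in that of the fibre.
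\end{example}

\begin{example}\label{ex2}
Let $a_1,\dots,a_{2g}\in k$ be distinct, and let $A_t$ be the Jacobian of
$$y^2=(x-t)(x-a_1)\cdots(x-a_{2g}).$$
This family degenerates at $t=a_1$, and its monodromy is Zariski dense, by a theorem of Yu recalled in \cite{EHK}. For $t\in k$ all the $2$-torsion is rational. The number of bad primes is $O(h(t)/\log h(t))$ as the Weil height $h(t)$ tends to infinity. By $2$-descent the rank satisfies the same bound, so the condition $m\le c'h(t)$ is automatic for large $h(t)$. Thus only finitely many $t\in k$ give a Jacobian of rank at least $4g$ and bounded regulator, with no upper bound on the rank.
\end{example}

\section{Questions}\label{questions}

\subsection{Small ranks}
The threshold $4g$ grows with the dimension because Lemma \ref{zero} needs about $n^g$ points.

\begin{ques}
Does Corollary \ref{north} hold with a lower bound on the rank that is independent of $g$?
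\end{ques}

\subsection{Families without degeneration}
If a family has potentially good reduction at every point of $B$, the archimedean and toric terms of $\bb(A_t/K)$ stay bounded. Theorem \ref{general} then involves only the conductor.

\begin{ques}
Does the regulator have a Northcott property, in large rank, on abelian surfaces with quaternionic multiplication over a given number field, with a lower bound that is a positive power of the Faltings height?
\end{ques}

\end{document}
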